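# Floquet theory of three-flavour neutrino oscillations and total conversion in periodic matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Floquet theory of neutrino oscillations in matter to three flavours, without expanding in any mixing angle or mass ratio. For any periodic density profile, the parametric resonance condition is the equality of two diagonal elements of the monodromy matrix. Our main result is that a periodic two-layer ("castle wall") profile can convert any three-flavour state into any other with probability exactly one. This holds at any energy, for any $\theta_{23}$ and CP phase, and for arbitrarily small density contrast. The number of periods can be of the order of the inverse contrast, which is optimal. For four or more species the statement fails, although $\nu_e$ can still be brought arbitrarily close to any state. We also discuss neutrinos crossing the earth's core.

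## 1. Introduction

A spin in a magnetic field can be turned over by an arbitrarily weak periodic perturbation, provided that the period is properly tuned. For three levels this is far from obvious. There are two independent frequencies and only one period, and the probability that leaves one state tends to be shared by the other two. Neutrinos pose the problem in an especially restrictive form, because matter changes a single element of their Hamiltonian and does not distinguish $\nu_\mu$ from $\nu_\tau$. Can a periodic medium nevertheless convert $\nu_e$ entirely into $\nu_\mu$?

For two flavours the situation is well understood. Parametric resonance of neutrino oscillations was proposed in [1, 2], studied further in [3], and found to be relevant to the earth in [4, 5, 6]. Conditions for total conversion in layered media were given in [7, 8, 9]. Akhmedov [10] treated an arbitrary periodic profile by Floquet theory. If the evolution matrix over one period is written as $Y-i\boldsymbol\sigma\mathbf X$, the depth of the oscillations is $1-X_3^2/\mathbf X^2$, and the resonance condition is $X_3=0$.

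For three flavours the resonance has been analysed through reductions to two-flavour problems [11, 12, 13] or in the rotating wave approximation [14]. In particular, Hay and Latimer [13] found, to first order in $\theta_{13}$ and with the fast oscillations averaged, that $P(\nu_e\to\nu_\mu)$ is limited by $\cos^2\theta_{23}$. The work closest to ours is that of Merfeld and Latimer [15], who asked when this probability can reach unity. They noticed that two diagonal elements of the one-period evolution matrix must be equal, required in addition that $\nu_\tau$ decouple, and obtained two approximate conditions for the castle wall. Exact two-layer amplitudes have recently been used to study geometric phases and T violation [16]. To our knowledge, it has not been established whether total three-flavour conversion in a periodic medium is possible in general.

In the present paper we prove that it is. We also show that decoupling of the third flavour is not needed for the resonance. If every layer could be adjusted separately, the problem would belong to the standard theory of controllability [17]. The difficulty here is that the same two layers must be repeated.

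The paper is organized as follows. In sec. 2 we collect some properties of the Hamiltonian. In sec. 3 we derive the resonance condition for an arbitrary periodic profile. Sec. 4 contains the main result and its proof. Neutrinos crossing the earth are considered in sec. 5, and the results are discussed in sec. 6.

## 2. Neutrino evolution in matter

### 2.1 Preliminaries

Consider $n$ neutrino species of energy $E$. We work in the mass eigenstate basis, with phases chosen so that $\nu_e$ is represented by a real unit vector $e$. Then

$$i\dot\psi=H(V(t))\,\psi,\qquad H(V)=H_0+Vee^T,\qquad H_0={\rm diag}(\omega_1,\dots,\omega_n),\tag{1}$$

where $\omega_j=m_j^2/2E$ and $V=\sqrt2G_FN_e$. For antineutrinos $V$ is negative. The Hamiltonian is real, and for three flavours $\theta_{23}$ and the CP phase $\delta$ enter only through the complex vectors representing $\nu_\mu$ and $\nu_\tau$.

States are unit vectors $a,b,\dots$, and $u\cdot a$ stands for $u^Ta$. With $U(t,t_0)$ the evolution matrix, $P(a\to b,t)=|b^\dagger U(t,0)a|^2$. Matrix norms are operator norms.

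Our only assumption about the neutrino parameters is

$$\omega_i\ne\omega_j\quad(i\ne j),\qquad e_j\ne0\quad\text{for all }j .\tag{2}$$

The measured three-flavour parameters satisfy it. It says that no eigenvector of $H_0$ is orthogonal to $e$. Such a vector would be an eigenvector of $H(V)$ for every $V$, and no profile could change its population. For $\theta_{13}=0$, for example, this gives the bound $P(\nu_e\to\nu_\mu)\le\cos^2\theta_{23}$.

An eigenvector of $H(V)$ orthogonal to $e$ would also be an eigenvector of $H_0$, and a degenerate eigenspace would contain such a vector. Hence the eigenvalues $\lambda_1(V)<\dots<\lambda_n(V)$ are simple, and the real unit eigenvectors $u_j(V)$ satisfy $u_j\cdot e\neq0$. Both are analytic in $V$, and $d\lambda_j/dV=(u_j\cdot e)^2>0$. For $V\ne0$,

$$\sum_i\frac{e_i^2}{\lambda_j-\omega_i}=\frac1V,\qquad u_j\propto(\lambda_j-H_0)^{-1}e .\tag{3}$$

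We shall need two consequences of eq. (3).

First, *for any state $b$, the overlaps $u_j(V)\cdot b$ vanish only at finitely many $V$.* Indeed, $\sum_ie_ib_i/(\lambda-\omega_i)$ is a nonzero rational function of $\lambda$, and $\lambda_j(V)$ is strictly increasing.

Second, *the $\lambda_j(V)$ are rationally independent for all but countably many $V$.* A relation $\sum_jc_j\lambda_j(V)=0$ holds either at isolated points or identically; suppose the latter. Near $1/V=0$, eq. (3) has $n-1$ simple roots analytic in $1/V$ and one unbounded root. The unbounded root is $\lambda_n$ for $V\to+\infty$ and $\lambda_1$ for $V\to-\infty$. Therefore $c_n=0$, and continuation through $1/V=0$ gives the new identity $\sum_{j<n}c_j\lambda_{j+1}=0$. Repeating the argument, we find that all $c_j$ vanish.

Rational independence will be used through Kronecker's theorem: if real numbers $\lambda_j$ are rationally independent, the phases $\lambda_jt$ with $t>0$ come arbitrarily close, modulo $2\pi$, to any prescribed values. Integer $t$ suffices if the numbers remain independent when $2\pi$ is included among them.

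### 2.2 Phases acquired in a layer

For $n=3$, both oscillation phases in a layer can be prescribed exactly, at the cost of an arbitrarily small change of its density. The ratio $\chi(V)=(\lambda_3-\lambda_1)/(\lambda_2-\lambda_1)$ is analytic and unbounded, so the zeros of $\chi'$ are isolated. Let $\chi'(\bar V)\ne0$, and let the desired phases $\phi_1,\phi_2,\phi_3$ range over a bounded set. Take a large integer $N$, let $N'$ be the integer part of $N\chi(\bar V)$, and define the potential and the thickness $L$ of the layer by

$$\chi(V)=\frac{\phi_3-\phi_1+2\pi N'}{\phi_2-\phi_1+2\pi N},\qquad L=\frac{\phi_2-\phi_1+2\pi N}{\lambda_2(V)-\lambda_1(V)},\tag{4}$$

where $\chi$ is inverted near $\bar V$. Up to an overall phase,

$$e^{-iH(V)L}=\sum_je^{-i\phi_j}\,u_j(V)u_j(V)^T .\tag{5}$$

The quantities $V$ and $L$ depend continuously on the $\phi_j$. As $N\to\infty$, we have $V\to\bar V$ and $L\to\infty$ uniformly.

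## 3. Parametric resonance for an arbitrary periodic profile

Let $V(t+T)=V(t)$, and let $U_T=U(T,0)$ be the monodromy matrix, with eigenvalues $\sigma_j$ and orthonormal eigenvectors $\varphi_j$. The normal solutions are $\varphi_j(s)=U(s,0)\varphi_j$. They are the eigenvectors of

$$U_T^{(s)}\equiv U(s+T,s)=U(s,0)\,U_T\,U(s,0)^\dagger .$$

Since $U(kT+s,0)=U(s,0)U_T^k$, the transition amplitude is

$$b^\dagger U(kT+s,0)\,a=\sum_j\sigma_j^k\,\big(b^\dagger\varphi_j(s)\big)\big(\varphi_j^\dagger a\big).\tag{6}$$

Assume for the moment that the $\sigma_j$ are distinct. The probability is bounded by the depth of the parametric oscillations,

$$D=\Big(\sum_j\sqrt{w_jw_j'}\Big)^2,\qquad w_j=|\varphi_j^\dagger a|^2,\quad w'_j=|\varphi_j(s)^\dagger b|^2 .\tag{7}$$

By Kronecker's theorem, $D$ is the supremum of the probability over $k$ if $2\pi$ and the numbers $\arg(\sigma_j/\sigma_1)$, $j\geq2$, are rationally independent. As in [10], we speak of parametric resonance when $D=1$. By the Cauchy–Schwarz inequality this means $w_j=w'_j$ for all $j$. In the theory of quantum walks this criterion is known as strong cospectrality [18].

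For three flavours the criterion can be tested without diagonalization. Consider the diagonal elements

$$M_a\equiv a^\dagger U_Ta=\sum_j\sigma_jw_j,\qquad M_b'\equiv b^\dagger U_T^{(s)}b=\sum_j\sigma_jw'_j .\tag{8}$$

Three distinct points of the unit circle are never collinear. The $w_j$ and $w'_j$ are therefore the uniquely defined barycentric coordinates of $M_a$ and $M'_b$ in the triangle with vertices $\sigma_j$. For example,

$$w_1=\frac{{\rm Im}\,[(\sigma_2-M_a)^*(\sigma_3-M_a)]}{{\rm Im}\,[(\sigma_2-\sigma_1)^*(\sigma_3-\sigma_1)]},\tag{9}$$

with $w_2$ and $w_3$ given by cyclic permutations. Thus, *whatever the shape of the profile, the necessary and sufficient condition for three-flavour parametric resonance is*

$$(U_T)_{aa}=(U_T^{(s)})_{bb}.\tag{10}$$

For $\nu_e\to\nu_\mu$ and a whole number of periods it reads $(U_T)_{ee}=(U_T)_{\mu\mu}$. For two flavours the difference of these elements is $-2iX_3$, and we recover the condition of [10]. For three flavours the difference is a general complex number, so there are two real conditions.

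A violation of (10) limits the probability for any $n$, even if some of the $\sigma_j$ coincide. Let $\psi=U(kT+s,0)a$, so that $\psi^\dagger U_T^{(s)}\psi=M_a$. The matrix $\psi\psi^\dagger-bb^\dagger$ has rank at most two, with eigenvalues $\pm\sqrt{1-P}$. Hence $M_a-M'_b$ equals $\sqrt{1-P}$ times the difference of two expectation values of $U_T^{(s)}$. Both lie in the convex hull of the $\sigma_j$. Unless $U_T$ is a multiple of the unit matrix, we obtain

$$P(a\to b,\,kT+s)\le1-\frac{|M_a-M_b'|^2}{\max_{i,j}|\sigma_i-\sigma_j|^2}.\tag{11}$$

For two flavours and $s=0$ the right-hand side is $1-X_3^2/\mathbf X^2$.

Resonance alone does not guarantee total conversion, even for two flavours. The continuity argument given for this in sec. 3 of [10] does not apply, because the survival amplitude is complex between the points $t=kT$.

As an example, take a two-flavour castle wall with half an oscillation length in each layer, so that $X_3=0$, and with mixing angles in matter $\pi/24$ and $5\pi/24$. At the borders of the layers the probability is $\sin^2(k\pi/3)$ or $\sin^2(k\pi/3-\pi/12)$, which is never unity. Inside a layer the flavour polarization vector is either at rest or outside the plane containing the flavour axis and the two precession axes. Thus $P<1$ there as well. To prove that total conversion is possible, one must solve the resonance condition and the conditions on the phases in (6) simultaneously.

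## 4. Total conversion in matter with "castle wall" density profile

Let each period consist of a layer of thickness $T_1$ and potential $V_1$, followed by one of thickness $T_2$ and potential $V_2\neq V_1$. Then

$$U_T=U_2U_1,\qquad U_i=e^{-iH(V_i)T_i},\qquad T=T_1+T_2 .\tag{12}$$

Label the eigenvalues and eigenvectors in the two layers by superscripts. Taking matrix elements of $H(V_2)-H(V_1)=(V_2-V_1)ee^T$ gives the overlaps of the eigenvectors, and hence

$$(U_T)_{aa}=(V_2-V_1)\sum_{i,j}\frac{(a^\dagger u_i^{(2)})(u_i^{(2)}\!\cdot e)(e\cdot u_j^{(1)})(u_j^{(1)}\!\cdot a)}{\lambda_i^{(2)}-\lambda_j^{(1)}}\;e^{-i(\lambda_i^{(2)}T_2+\lambda_j^{(1)}T_1)} .\tag{13}$$

This makes eq. (10) explicit, but does not show that it has solutions. We shall prove the following.

*Let $n=3$, let (2) hold, and let $a$ and $b$ be any two states. Every open interval of potentials contains an open subinterval $I$ for which there are constants $s\ge0$ and $C$ with the following property. For any distinct $\bar V_1,\bar V_2\in I$ and any integer $k>C/|\bar V_1-\bar V_2|$, there is a castle wall profile with $V_1,V_2$ arbitrarily close to $\bar V_1,\bar V_2$, and with $T_1>s$, such that*

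$$P(a\to b,\;kT+s)=1 .\tag{14}$$

*One may take $s=0$, and $I$ may be any bounded open interval, in the following cases:*

- *one of the states is $\nu_e$ and the other is any different state;*
- *the states are $\nu_\mu$ and $\nu_\tau$, and $(H_0)_{\mu\mu}\neq(H_0)_{\tau\tau}$.*

In sec. 4.1 we find a family of constant Hamiltonians that a castle wall can imitate. In secs. 4.2 and 4.3 we find the resonant ones among them. In sec. 4.4 we adjust the phases and show that the solution survives the error of the imitation.

### 4.1 Effective Hamiltonians

Let $A$ be the antisymmetric matrix defined by $Av=e\times v$, and put

$$Z=[H_0,A].\tag{15}$$

Since $Ae=0$, we have $Z=[H(V),A]$ for every $V$. The matrix $Z$ is real, symmetric and traceless, and for real $v$

$$v\cdot Zv=2\,(H_0v)\cdot(e\times v);\qquad\text{in particular,}\quad e\cdot Ze=0 .\tag{16}$$

Its elements are $Z_{ij}=(\omega_i-\omega_j)A_{ij}$, so $\det Z=2Z_{12}Z_{23}Z_{13}\ne0$ by (2).

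Fix $\bar V_1\ne\bar V_2$. Let us show that a real symmetric matrix $K$ can be written as $F_1+F_2$, with $F_i$ real, symmetric and commuting with $H(\bar V_i)$, if and only if

$${\rm tr}\,(ZK)=0 .\tag{17}$$

The condition is necessary because ${\rm tr}([H(\bar V_i),A]F_i)=0$. Each $F_i$ ranges over a three-dimensional space. A matrix in both spaces commutes with $ee^T$, so it has $e$ as an eigenvector. Since $e$ overlaps every $u_j$, such a matrix is a multiple of unity. The sums $F_1+F_2$ therefore fill a five-dimensional space, which must be the whole hyperplane (17). Notice that this hyperplane does not depend on the densities.

The decomposition becomes unique, and linear in $K$, if we require $e\cdot F_2e=0$. Then

$$[H(\bar V_1),K]\,e=(\bar V_1-\bar V_2)[ee^T,F_2]\,e=(\bar V_2-\bar V_1)F_2e .$$

We also have $|F_2e|\ge\|F_2\|\min_j|u_j(\bar V_2)\cdot e|$. Thus, for potentials in a bounded interval $I$,

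$$\|F_2\|\le C_I\,\|K\|/|\bar V_1-\bar V_2|$$

with a constant $C_I$.

We now use the product formula, as in average Hamiltonian theory [19]. For Hermitian matrices one has $\|e^{-iG_2}e^{-iG_1}-e^{-i(G_1+G_2)}\|\le\frac12\|[G_1,G_2]\|$ [20]. Applying this to each of $k$ factors, and using $[F_1,F_2]=[K,F_2]$, we obtain

$$\big\|\big(e^{-iF_2/k}e^{-iF_1/k}\big)^k-e^{-iK}\big\|\le\frac{C_I\,\|K\|^2}{k\,|\bar V_1-\bar V_2|}.\tag{18}$$

By sec. 2.2, each factor $e^{-iF_i/k}$ can be approximated by one layer of matter.

### 4.2 Resonant frames

The eigenvectors of $K$ form a real orthonormal frame $O=(v_1,v_2,v_3)$. Introduce the real symmetric traceless matrix

$$Q={\rm Re}\,(aa^\dagger-bb^\dagger),\qquad v\cdot Qv=|v\cdot a|^2-|v\cdot b|^2\quad(v\text{ real}).\tag{19}$$

We call a frame *resonant* if $v_j\cdot Qv_j=0$ for all $j$. This is the condition $w_j=w'_j$ of sec. 3.

Put $z_j=v_j\cdot Zv_j$, so that $z_1+z_2+z_3=0$. If $z_3\neq0$, the matrix

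$$K=\kappa_1v_1v_1^T+\kappa_3v_3v_3^T\quad\text{obeys (17) when}\quad\frac{\kappa_3}{\kappa_1}=\rho(O)\equiv-\frac{z_1}{z_3}.\tag{20}$$

The frame thus fixes the ratio of the two frequencies. To adjust both phases we must be able to change this ratio while staying on resonance. We therefore call the pair $(a,b)$ *regular* if there is a smooth curve of resonant frames with a point $O_*$ at which

1. all the $v_j\cdot a$, and hence all the $v_j\cdot b$, are nonzero;
2. at least two of the three numbers $Q_{ij}=v_i\cdot Qv_j$, $i<j$, are nonzero;
3. $z_3\ne0$, and the derivative of $\rho$ along the curve is nonzero.

We shall establish regularity in two cases. The curves will be analytic, so it suffices to show that none of the three properties fails identically. We shall repeatedly use the fact that a nonsingular quadratic form in three dimensions cannot vanish on a whole plane.

*Case A: $\det Q\ne0$, and $Q$ is not a multiple of $Z$.*

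Since $Q$ is traceless, the directions with $v\cdot Qv=0$ form a nondegenerate real cone. Let the unit vector $v_1(\xi)$, $\xi\in\mathbb R$, run analytically around it. On the plane orthogonal to $v_1$ the form $Q$ is traceless and nonzero. It has exactly two null directions there, and they are mutually orthogonal. Following them continuously defines $v_2(\xi)$ and $v_3(\xi)$. This is the classical construction of three perpendicular generators of a cone. It shows that each null direction belongs to exactly one resonant frame, up to order and signs.

If $v_j(\xi)\cdot a$ vanished identically, $v_j$ would stay in a plane. A plane contains at most two null directions, so $v_j$, and with it the whole frame, would be constant. This proves property 1. Property 2 follows from $\det Q=2Q_{12}Q_{23}Q_{13}$.

Suppose that property 3 fails identically. Then the vectors $z(\xi)=(z_1,z_2,z_3)$ all lie on one line through the origin. They do not all vanish, since otherwise $Z$ would vanish on the cone and be proportional to $Q$. Choose $\xi_0$ with $z(\xi_0)\ne0$. For $j=2,3$ there is a value $\xi_j$ with $v_1(\xi_j)=\pm v_j(\xi_0)$. By the uniqueness of the frame, $z(\xi_j)$ is a permutation of $z(\xi_0)$ with first entry $z_j(\xi_0)$. It has the same length as $z(\xi_0)$ and lies on the same line, so it equals $\pm z(\xi_0)$. Hence $|z_1|=|z_2|=|z_3|\ne0$ at $\xi_0$. Three such real numbers cannot add up to zero, and the pair is regular.

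*Case B: $Q=c\,(pq^T+qp^T)$, where $c\ne0$, the vectors $p,q$ are real and orthonormal, and $Z_{pp}\equiv p\cdot Zp$ and $Z_{qq}\equiv q\cdot Zq$ are not both zero.*

Interchanging $p$ and $q$ if necessary, we may assume that $Z_{pp}\ne0$ and $Z_{pp}+2Z_{qq}\ne0$. Indeed, if either of these numbers vanishes, both $Z_{qq}$ and $Z_{qq}+2Z_{pp}$ are nonzero. With $r=p\times q$, the frames

$$v_1=p,\qquad v_2=q\cos\xi+r\sin\xi,\qquad v_3=-q\sin\xi+r\cos\xi$$

are resonant. They have $Q_{12}=c\cos\xi$ and $Q_{13}=-c\sin\xi$, which gives property 2. Next, $z_1=Z_{pp}$ is a nonzero constant, while $z_3$ takes the different values $-Z_{pp}-Z_{qq}$ and $Z_{qq}$ at $\xi=0$ and $\pi/2$. This gives property 3.

Property 1 could fail identically only if $p\cdot a=0$ or $a\propto p$. Since $|p\cdot a|=|p\cdot b|$, the same would then hold for $b$. In both situations $Qp=0$, whereas $Qp=cq$. The pair is again regular.

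### 4.3 Oscillation channels

A nonzero traceless singular $Q$ has eigenvalues $c,-c,0$. It can therefore always be written in the form of case B, and only the condition on $Z$ needs to be checked.

*Transitions involving $\nu_e$.* Regularity is symmetric in $a$ and $b$, so let $a=e$, and let $b=b_R+ib_I$ be a different state. Then $e\cdot Qe=1-|e\cdot b|^2>0$, and by (16) $Q$ is not a multiple of $Z$. If $\det Q\ne0$, we are in case A.

Otherwise, note that $Q=ee^T-b_Rb_R^T-b_Ib_I^T$ has determinant $[\det(e,b_R,b_I)]^2$. The three vectors then lie in one plane, which must be the plane of $p$ and $q$. The vector $e$ is parallel to neither $p$ nor $q$, because $e\cdot Qe\ne0$. If $Z_{pp}=Z_{qq}=0$, the form $Z$ would vanish along three directions in this plane, and so on the whole plane. This is impossible, and we are in case B.

*Transitions $\nu_\mu\leftrightarrow\nu_\tau$.* Here $Qe=0$ and ${\rm tr}(QH_0)=\pm[(H_0)_{\mu\mu}-(H_0)_{\tau\tau}]$. If this difference is nonzero, $Q$ has the form of case B with $e\times p=\pm q$, and $2c\,q\cdot H_0p={\rm tr}(QH_0)\ne0$. Eq. (16) then gives $Z_{pp}=\pm2\,q\cdot H_0p\ne0$, as required.

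*Arbitrary states.* Here we use the last, incomplete layer. By sec. 2.1, any open interval contains a potential $V_0$ at which the eigenvalues are rationally independent and all $\beta_j=|u_j(V_0)\cdot b|$ are positive. The states

$$b'=e^{iH(V_0)s}\,b,\qquad s>0,\tag{21}$$

are dense in the torus of states $\sum_j\beta_je^{i\alpha_j}u_j(V_0)$. For $a$ and a state of this torus, the elements of $Q$ in the basis $u_j(V_0)$ are

$${\rm Re}(a_ia_j^*)-\beta_i\beta_j\cos\alpha_{ij},\qquad a_j=u_j(V_0)\cdot a,\quad\alpha_{ij}=\alpha_i-\alpha_j .$$

Number the basis vectors so that $a_3\neq0$. Using

$$4\cos\alpha_{12}\cos\alpha_{23}\cos\alpha_{31}=1+\cos2\alpha_{12}+\cos2\alpha_{23}+\cos2\alpha_{31},$$

we find that the coefficient of $\cos2\alpha_{12}$ in $\det Q$ is

$$-\tfrac12\beta_1^2\beta_2^2\beta_3^2-\tfrac12\beta_1^2\beta_2^2\,(|a_3|^2-\beta_3^2)=-\tfrac12\beta_1^2\beta_2^2|a_3|^2\neq0 .$$

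Hence $\det Q\ne0$ on a nonempty open part of the torus. The 12 and 23 elements of $Q$ vary independently there, so $Q$ cannot remain a multiple of $Z$. The conditions of case A are open, and therefore hold for the pair $(a,b')$ at some $s$.

In the channels treated before, we put $s=0$ and $b'=b$. In all cases we now have a regular pair $(a,b')$.

### 4.4 Phase conditions and total conversion

For frames near $O_*$ define, with any smooth branch of the logarithm,

$$\ell_j(O)=\ln\frac{(v_j\cdot a)(v_2\cdot b')}{(v_2\cdot a)(v_j\cdot b')},\qquad x_j={\rm Re}\,\ell_j\qquad(j=1,3).\tag{22}$$

Let us show that $(x_1,x_3,\rho)$ are local coordinates on the three-dimensional space of frames. Under an infinitesimal rotation $dv_i=\sum_j\Omega_{ij}v_j$, the numbers $\Delta_i=v_i\cdot Qv_i$ change by $2\sum_j\Omega_{ij}Q_{ij}$. By property 2, these changes fill the plane $\sum_id\Delta_i=0$. At $O_*$,

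$$2\,dx_j=\frac{d\Delta_j}{|v_j\cdot a|^2}-\frac{d\Delta_2}{|v_2\cdot a|^2}.$$

Both $dx_j$ vanish only if the $d\Delta_i$ are proportional to the positive numbers $|v_i\cdot a|^2$, and hence are zero. Thus $dx_1$ and $dx_3$ are independent. They vanish along the curve of resonant frames, whereas by property 3 $d\rho$ does not. The inverse function theorem allows us to write $O=O(x,\rho)$, with $O_*=O(0,\rho_*)$.

Let $(x,y)=(x_1,x_3,y_1,y_3)$ range over a small closed ball $\mathcal B$ around the origin of $\mathbb R^4$. Take a large integer $N_1$, let $N_3$ be the integer part of $\rho_*N_1$, and put

$$\kappa_j=2\pi N_j+{\rm Im}\,\ell_j(O_*)+y_j,\qquad O=O(x,\kappa_3/\kappa_1).\tag{23}$$

As $N_1\to\infty$, the ratio $\kappa_3/\kappa_1$ tends to $\rho_*$ uniformly on $\mathcal B$. For large $N_1$, eq. (20) therefore defines a continuous family $K(x,y)$ obeying (17).

A state $\psi$ with $v_2\cdot\psi\ne0$ equals $b'$ up to a phase if and only if the two complex numbers

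$$R_j(\psi)=\frac{(v_j\cdot\psi)(v_2\cdot b')}{(v_2\cdot\psi)(v_j\cdot b')}-1\qquad(j=1,3)\tag{24}$$

vanish. For $\psi=e^{-iK}a$ they equal $e^{\ell_j-i\kappa_j}-1$. As $N_1\to\infty$ they tend, uniformly on $\mathcal B$, to

$$R_j^\infty(x,y)=\exp\big\{x_j-iy_j+i\,{\rm Im}\,[\ell_j(O(x,\rho_*))-\ell_j(O_*)]\big\}-1 .\tag{25}$$

The map $R^\infty$ from $\mathcal B$ to $\mathbb C^2$ vanishes at the origin. Its real Jacobian matrix there is triangular, with diagonal entries $1,1,-1,-1$. It thus has a continuous local inverse $G$, defined on some ball $|\zeta|\le\eta$ and taking values in $\mathcal B$.

It follows that every continuous map $\tilde R$ with $|\tilde R-R^\infty|\le\eta$ on $\mathcal B$ has a zero. Indeed, $\zeta\mapsto\zeta-\tilde R(G(\zeta))$ maps the ball $|\zeta|\le\eta$ into itself, and has a fixed point by Brouwer's theorem.

Fix $N_1$ so large that $R(e^{-iK}a)$ is within $\eta/2$ of $R^\infty$. For $\psi=e^{-iK}a$ the denominators in (24) are bounded away from zero on $\mathcal B$. Hence there is an $\epsilon>0$ such that *every continuous family of unitary matrices $W(x,y)$ satisfying*

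$$\|W(x,y)-e^{-iK(x,y)}\|<\epsilon\quad\text{on }\mathcal B\tag{26}$$

*contains a member that takes $a$ exactly into $b'$, up to a phase.* The family $K$ and the number $\epsilon$ do not depend on $\bar V_1$, $\bar V_2$ or $k$.

It remains to produce such a family from castle walls. If $s>0$, let $I$ be an open subinterval around $V_0$ on which $s|V-V_0|<\epsilon/3$. If $s=0$, let $I$ be any bounded open interval. Put

$$C=3\,C_I\max_{\mathcal B}\|K\|^2/\epsilon ,$$

and let $\bar V_1,\bar V_2\in I$ and $k>C/|\bar V_1-\bar V_2|$. An arbitrarily small shift of the $\bar V_i$ preserves these conditions and ensures $\chi'(\bar V_i)\ne0$. The error in (18) is then less than $\epsilon/3$.

Now apply sec. 2.2 to each of the two layers, taking for $\phi_j$ the eigenvalue of $F_i(x,y)/k$ on $u_j(\bar V_i)$. This gives continuous functions $V_i(x,y)$ and $T_i(x,y)$. The matrices $\tilde U_i$ on the right-hand side of (5) differ from $U_i$ only by phases, and tend uniformly to $e^{-iF_i/k}$ as $N\to\infty$. For large $N$, the $V_i$ lie in $I$ and are as close to $\bar V_i$ as we wish, $T_1>s$, and

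$$\big\|(\tilde U_2\tilde U_1)^k-(e^{-iF_2/k}e^{-iF_1/k})^k\big\|<\epsilon/3 .$$

Since $\|e^{iH(V_0)s}e^{-iH(V_1)s}-1\|\le s|V_1-V_0|<\epsilon/3$, the family

$$W=e^{iH(V_0)s}\,e^{-iH(V_1)s}\,(\tilde U_2\tilde U_1)^k\tag{27}$$

obeys (26). At some point of $\mathcal B$ we thus have $Wa\propto b'$. By (21) this means that $e^{-iH(V_1)s}U_T^k\,a\propto b$, which is eq. (14). The proof is complete.

By eq. (11), the profile so obtained solves the resonance condition (10) exactly. Sharp edges are not essential: replacing the density jumps by sufficiently short linear ramps preserves (26), and therefore the conclusion.

### 4.5 The number of periods

Let us show that the order of $k$ cannot be improved. The angle $\angle(a,b)=\arccos|a^\dagger b|$ obeys the triangle inequality. Put

$$\gamma_j(a)=\angle(a,u_j(V_1)),\qquad\vartheta_j=\angle(u_j(V_1),u_j(V_2)).$$

The angle between the neutrino state and the $j$th local eigenvector is constant inside a layer. At each border it changes by at most $\vartheta_j$. Hence, for $0\le s\le T_1$,

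$$\angle\big(\psi(kT+s),b\big)\ge|\gamma_j(a)-\gamma_j(b)|-2k\vartheta_j .\tag{28}$$

First-order perturbation theory gives $|du_j/dV|\le1/g$, where $g$ is the smallest level spacing for potentials between $V_1$ and $V_2$. Thus $\vartheta_j\le|V_1-V_2|/g$, and total conversion requires

$$k\ge\frac{g\,\max_j|\gamma_j(a)-\gamma_j(b)|}{2\,|V_1-V_2|}.\tag{29}$$

The numerator vanishes only if the oscillations already have unit depth at the constant potential $V_1$. Apart from this case, the smallest possible number of periods scales as $|V_1-V_2|^{-1}$, just as for two flavours [10].

### 4.6 More than three neutrino species

Eq. (1) also describes mixing with sterile neutrinos if only the electron density is modulated. The constant neutron potential is then included in $H_0$, to whose eigenbasis (2) refers.

For $n\ge4$, our main result fails. At fixed $E$ and $a$, the final state is a piecewise smooth function of the five parameters $V_1,V_2,T_1,T_2,t$. The space of states has dimension $2n-2\ge6$, so the states reached exactly form a set of measure zero.

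Nevertheless, *for any $n$, any state $b$, and any two distinct potentials outside a countable set, a castle wall can make $P(\nu_e\to b,kT)$ arbitrarily close to one.*

To show this, use the real orthonormal basis $f_0=e,f_1,\dots,f_{n-1}$ in which $H_0$, projected on the space orthogonal to $e$, is diagonal with entries $\mu_i$. By (2), the $\mu_i$ are distinct and the couplings $h_i=f_i\cdot H_0e$ are nonzero. Any real symmetric $K$ commuting with some $H(V)$ satisfies

$$f_i\cdot[H_0,K]f_j=(\mu_i-\mu_j)K_{ij}+h_iK_{0j}-h_jK_{0i}=0\qquad(i,j\ge1).\tag{30}$$

These equations leave $2n-1$ elements free. The dimension count of sec. 4.1 again shows that their solutions are exactly the sums $F_1+F_2$. Among the solutions are the matrices with $K_{0i}=h_i$, arbitrary diagonal elements, and no other nonzero elements.

Take $K_{00}=0$ and $K_{ii}=d_i$, with $d_1<\dots<d_{n-1}$. The $d_i$ divide the real line into $n$ intervals, each containing one eigenvalue $\kappa_j$. The weights $w_j=(v_j\cdot e)^2$ of the corresponding eigenvectors satisfy

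$$w_j=\Big[1+\sum_i\frac{h_i^2}{(\kappa_j-d_i)^2}\Big]^{-1},\qquad\sum_jw_j\kappa_j^2=\sum_ih_i^2 .\tag{31}$$

Let $\pi y_j$ be the length of the image of the $j$th interval under $\arctan$. The $d_i$ are thereby parametrized by the open simplex $y_j>0$, $\sum_j y_j=1$. When $y_j$ is small, $\kappa_j$ is either large in modulus or close to one of the $d_i$. By (31), $w_j\to0$ uniformly as $y_j\to0$.

Fix $0<\eta<1$ and put $c_j=(1-\eta)|v_j\cdot b|^2+\eta/n$. Choose $0<y_{\min}<1/n$ such that $w_j<\eta/n$ whenever $y_j\le y_{\min}$. On the smaller simplex $y_j\ge y_{\min}$, the vector field $c-w$ is continuous, its components sum to zero, and it points strictly inwards on every face. By Brouwer's theorem it vanishes somewhere. At that point

$$\sum_j|v_j\cdot e|\,|v_j\cdot b|\ge\sqrt{1-\eta}\,\sum_j|v_j\cdot b|^2=\sqrt{1-\eta}.$$

An arbitrarily small change of the diagonal of $K$ makes its eigenvalues rationally independent. Indeed, they are analytic in the diagonal elements and approach them when these are far apart, so no linear relation holds identically. Kronecker's theorem then gives a $\tau$ with $|b^\dagger e^{-iK\tau}e|^2>1-2\eta$.

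Finally, write $K\tau=F_1+F_2$ and use the product formula with large $k$. Outside the countable set of potentials of sec. 2.1, Kronecker's theorem provides thicknesses $T_i$ for which $U_i$ is arbitrarily close to $e^{-iF_i/k}$. We thus obtain $P>1-3\eta$, as claimed.

## 5. Three-flavour parametric resonance in the earth

In the two-layer model of the earth, a neutrino crossing the core has the evolution matrix $U_mU_cU_m$, where $U_m$ and $U_c$ describe one mantle layer and the core. This is the case $k=1$, $s=T_1$ of sec. 3, with $U_T=U_cU_m$ and $U_T^{(s)}=U_mU_c$. The resonance condition, exact in all the neutrino parameters, is

$$(U_cU_m)_{aa}=(U_mU_c)_{bb}.\tag{32}$$

Both sides are given by eq. (13), and any mismatch between them limits the probability through eq. (11).

For two flavours the resonance condition is the same for even and odd numbers of layers [8, 10]. With CP violation this need not be so. In the flavour basis, transposing $U_m$ or $U_c$ amounts to changing the sign of $\delta$. For a flavour state $b$, therefore, $(U_mU_c)_{bb}$ equals $(U_T)_{bb}$ evaluated at $-\delta$. The element $(U_T)_{ee}$ is independent of $\delta$, as is clear from (1). The conditions in the earth are thus

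$$\nu_\mu\to\nu_e:\ \ (U_T)_{ee}=(U_T)_{\mu\mu}(\delta),\qquad\quad\nu_e\to\nu_\mu:\ \ (U_T)_{ee}=(U_T)_{\mu\mu}(-\delta).\tag{33}$$

For a whole number of periods, both channels are governed by the first of these.

The result of sec. 4 does not imply total conversion in the actual earth. Two real resonance conditions and two phase conditions would have to be met, while only the energy and the nadir angle can be varied. One should therefore not expect total $\nu_\mu\leftrightarrow\nu_e$ conversion there, although this count is not a proof of its absence.

## 6. Discussion and conclusion

We have extended the Floquet analysis of [10] to three flavours without approximations. For distinct Floquet eigenvalues and any shape of the profile, the resonance condition is eq. (10), and the depth of the oscillations is given by eqs. (7) and (9).

We have also proved that a castle wall profile can convert any three-flavour state exactly into any other. This includes all the flavour transitions, as well as the transitions between mass and flavour eigenstates that are relevant for solar and supernova neutrinos. The densities may be confined to any interval, however narrow and however far from an MSW resonance. The result is sharp in three respects: assumption (2) is necessary, the order of the number of periods cannot in general be reduced, and three is the largest number of species for which it holds.

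In particular, $\cos^2\theta_{23}$ is not an upper limit on the parametrically enhanced $\nu_e\to\nu_\mu$ probability once $\theta_{13}\ne0$. There is no conflict with [13]. The approximation used there averages over the fast phase and drops the small transitions to the third level at the borders of the layers. In our construction both phases are tuned, and these transitions add up coherently.

Our existence result concerns coherent propagation at a fixed energy. The layers in the construction may be many oscillation lengths thick, and we have not evaluated the constant $C$, so we make no claim about observability. Finding the shortest periodic profile that gives total conversion for the measured neutrino parameters remains an open problem.
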